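\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\title{\bf What sets the speed of the bandit?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the results of Lamberton and Pag\`es on the almost sure rates of the
two-armed bandit algorithm, for general steps and under the original assumptions. A single
second moment inequality accounts both for the rate at the trap and for the alternative between
two rates at the target.
\end{abstract}

\noindent{\em AMS classification:} 62L20, secondary 60G42, 68T05.

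\section*{Introduction}

The two-armed bandit algorithm, or Linear Reward Inaction scheme, goes back to
Norman~\cite{Nor} and to Shapiro and Narendra~\cite{SN}. Two arms $A$ and $B$ succeed with
unknown probabilities $p_A>p_B$. At time $n+1$ one draws $A$ with probability $X_n$, and $B$
otherwise. If the arm drawn succeeds, it is {\em rewarded} with a fraction $\g_{n+1}$ of the
weight of the other one:
\begin{equation}\label{algo}
X_{n+1}=X_n+\g_{n+1}\Big(\ind_{\{U_{n+1}\le X_n\}\cap A_{n+1}}(1-X_n)
-\ind_{\{U_{n+1}>X_n\}\cap B_{n+1}}X_n\Big).
\end{equation}
The sequence converges either to its {\em target} $1$ or to its {\em trap} $0$. Lamberton,
Pag\`es and Tarr\`es~\cite{LPT} gave conditions on the steps for the trap to be avoided, and
Tarr\`es and Vandekerkhove~\cite{TV} extended their result to ergodic payoffs. The rates of
convergence were found by Lamberton and Pag\`es~\cite{LP}. For $\g_n=C/(C+n)$ and
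$\pi=p_A-p_B$, they are as follows.
\begin{itemize}
\item The trap has positive probability exactly when $C>1/p_B$, and is then approached at rate
$n^{-Cp_B}$.
\item If $C\ge1/\pi$, the target is approached at the {\em fast} rate $n^{-Cp_A}$.
\item If $C\le1/p_A$, it is approached at the {\em slow} rate $n^{-C\pi}$.
\item In between, each of these two rates has positive probability, and no other occurs.
\end{itemize}
Behind this picture are results for general steps, Propositions~2 to~7 of~\cite{LP} (in the
numbering of the arXiv version). We reprove all of them, as Theorems~\ref{trap}
and~\ref{target} below.

In~\cite{LP}, which contains the only proof known to us, the two limits are studied separately.
The trap requires the law of large numbers for martingales and an estimate imported
from~\cite{LPT}. The target requires a covariance recursion, the law of the iterated logarithm,
a stopped submartingale and an almost-supermartingale argument. None of this is needed here.
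We divide the distance $D_n$ to either limit by its cumulated drift to get a martingale $W_n$.
The variances of its increments are bounded by a telescoping sum, and this yields
$D_n=o(\g_n)$ on $\{W_\infty=0\}$. But a reward of the losing arm at time $n$ forces
$D_n\ge\g_n$. Such rewards must therefore stop, after which $D_n$ is an explicit product.
The remaining statements on the target come from the same variance inequality and from one
convexity identity.

Several ingredients are borrowed. The martingale at the target and the analysis of the explicit
product (Proposition~\ref{fast}) come from~\cite{LP,LPT}. So does the idea of bounding
$\P(W_\infty=0\mid\F_n)$ by a second moment and letting $n\to\infty$. Those papers use
Chebyshev's inequality, which gives $O$ where we need $o$. The Paley--Zygmund form used here
is classical for branching processes; see Kersting~\cite{Ker}. Sidorova~\cite{Sid} uses the
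lower bound on a proportion just after a reinforcement in her study of time-dependent P\'olya
urns. What we add is the common treatment of the two limits through the telescoping
identity~(\ref{tele}), and the shortcuts of Section~\ref{sec:target}.

Section~\ref{sec:prel} sets up the martingale and the variance inequality.
Sections~\ref{sec:trap} and~\ref{sec:target} treat the trap and the target, and
Section~\ref{sec:guide} specializes the results to power steps.

\medskip
\noindent{\sc Notations:} $\bullet$ We write $u_n\simeq v_n$ when $u_n/v_n$ has a finite
positive limit, possibly random. Relations between events or random variables hold almost
surely.

\noindent$\bullet$ We set $\Gamma_n=\sum_{k\le n}\g_k$ and $d_n=1/\g_{n+1}-1/\g_n$. An
assumption on $d_n$ concerns large $n$ only, and presupposes that $\g_n>0$ for those $n$.

\section{Preliminary results}\label{sec:prel}

Throughout, $X_0=x\in(0,1)$, $0<p_B<p_A<1$, $\g_n\in[0,1)$ and $\Gamma_n\to\infty$. The $U_n$
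are i.i.d.\ and uniform on $[0,1]$. The pairs $(\ind_{A_n},\ind_{B_n})$ are i.i.d., with means
$(p_A,p_B)$, and independent of $(U_n)$. These variables generate the filtration $(\F_n)$.

Besides the martingale convergence theorems, we use two results of L\'evy (see~\cite{Wil}):
$\P(E\mid\F_n)\to\ind_E$ for every $E\in\F_\infty$; and events $E_n\in\F_n$ occur finitely
often exactly when $\sum_n\P(E_{n+1}\mid\F_n)<\infty$.

By~(\ref{algo}), $X_n\in(0,1)$ and $\E(X_{n+1}-X_n\mid\F_n)=\pi\g_{n+1}X_n(1-X_n)$. So $(X_n)$
is a bounded submartingale, it has a limit $X_\infty$, and
\begin{equation}\label{basic}
\sum_n\g_{n+1}X_n(1-X_n)<\infty,\qquad X_\infty\in\{0,1\},\qquad
\P(X_\infty=1\mid\F_n)\ge X_n .
\end{equation}

The two limits differ only by an exchange of the arms. To treat them together, we let the
following symbols take their meaning from either row.
\[
\begin{array}{l|ccccccc}
 & D_n & \text{rival arm} & V_n & G_n & p & q & a=p-q\\ \hline
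\text{trap}   & X_n   & A & U_n   & B_n & p_A & p_B & \pi\\
\text{target} & 1-X_n & B & 1-U_n & A_n & p_B & p_A & -\pi
\end{array}
\]
The rival is drawn at time $n+1$ when $V_{n+1}\le D_n$. Given $\F_n$, it is rewarded with
probability $pD_n$, and then
\begin{equation}\label{kick}
D_{n+1}=D_n+\g_{n+1}(1-D_n)\ge\g_{n+1}.
\end{equation}
The other arm is rewarded with probability $q(1-D_n)$, and then $D_{n+1}=(1-\g_{n+1})D_n$.
By L\'evy's second result, the {\em fast event} $F=\{\sum_nD_n<\infty\}$ satisfies
\begin{equation}\label{BC}
F=\{\text{the rival is drawn finitely often}\}=\{\text{the rival is rewarded finitely often}\}.
\end{equation}
Now set
\[
\theta_n=\prod_{k=1}^n\big(1+a\g_k(1-D_{k-1})\big),\qquad
\mu_n=\prod_{k=1}^n(1+a\g_k),\qquad W_n=\frac{D_n}{\theta_n}.
\]
All the factors lie in $[1-\pi,1+\pi]$, and $\theta_{n+1}$ is $\F_n$-measurable.

\begin{Pro}\label{mart}
$(a)$ $(W_n)$ is a positive martingale, and
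\begin{equation}\label{var}
\Var(W_{n+1}\mid\F_n)\le\g_{n+1}^2D_n/\theta_{n+1}^2 .
\end{equation}
$(b)$ $\theta_n\simeq\mu_n$ on $\{D_\infty=0\}$, and $\{W_\infty=0\}\subset\{D_\infty=0\}$.
\end{Pro}

\begin{proof}
$(a)$ We have $\E(D_{n+1}\mid\F_n)=D_n(1+a\g_{n+1}(1-D_n))$ and
\[
\E\big((D_{n+1}-D_n)^2\mid\F_n\big)
=\g_{n+1}^2D_n(1-D_n)\big(p(1-D_n)+qD_n\big)\le\g_{n+1}^2D_n .
\]
$(b)$ We use~(\ref{basic}). On $\{D_\infty=0\}$, $\sum_k\g_kD_{k-1}<\infty$, so
$\theta_n\simeq\mu_n$. On $\{D_\infty=1\}$, $\sum_k\g_k(1-D_{k-1})<\infty$, so
$\theta_n\simeq1$ and $W_\infty>0$.
\end{proof}

\begin{Lem}\label{second}
Let $(N_n)_{n\ge n_0}$ be a positive martingale and $(R_n)_{n\ge n_0}$ a nonnegative
predictable sequence, each term of both being bounded. Assume that
\[
\Var(N_{n+1}\mid\F_n)\le(R_n-R_{n+1})N_n,\qquad n\ge n_0 .
\]
Then $(N_n)$ is bounded in $L^2$,
\begin{equation}\label{PZ}
\P(N_\infty>0\mid\F_n)\ge\frac{N_n}{N_n+R_n},
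\end{equation}
and $N_n=o(R_n)$ on $\{N_\infty=0\}$.
\end{Lem}

\begin{proof}
The assumption says that $N_n^2+R_nN_n$ is a supermartingale. Hence $(N_n)$ is bounded in
$L^2$, and by the Cauchy--Schwarz inequality and Fatou's lemma,
\[
N_n^2=\E(N_\infty\mid\F_n)^2\le\P(N_\infty>0\mid\F_n)\,(N_n^2+R_nN_n).
\]
This is~(\ref{PZ}), whose left-hand side tends to $0$ on $\{N_\infty=0\}$.
\end{proof}

\section{Convergence to the trap}\label{sec:trap}

The following statement gathers Propositions~2 and~3 of~\cite{LP}.

\begin{Thm}\label{trap}
Assume that $\liminf_nd_n>-\pi$.

\noindent$(a)$ $\{X_\infty=0\}=\{\sum_nX_n<\infty\}$. On this event,
$X_n/\prod_{k\le n}(1-\g_k\ind_{B_k})$ is constant from some random time on.

\noindent$(b)$ $\P(X_\infty=0)>0$ if and only if
$\P\big(\sum_n\prod_{k\le n}(1-\g_k\ind_{B_k})<\infty\big)>0$. A sufficient condition is
$\sum_n\prod_{k\le n}(1-p_B\g_k)<\infty$.

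\noindent$(c)$ If $\sum_n\g_n^2<\infty$, this last condition is also necessary, and
$X_n\simeq\prod_{k\le n}(1-p_B\g_k)\simeq e^{-p_B\Gamma_n}$ on $\{X_\infty=0\}$.
\end{Thm}

It rests on two propositions. Both are valid for either row of the table, and will serve again
at the target. The first one is the heart of the paper.

\begin{Pro}\label{key}
If $\liminf_nd_n>-a$, then $\{W_\infty=0\}\subset F$.
\end{Pro}

\begin{proof}
The predictable sequence $b_n=\g_n/\theta_n$ satisfies
\begin{equation}\label{tele}
b_n-b_{n+1}=\frac{\g_n\g_{n+1}}{\theta_{n+1}}\big(d_n+a(1-D_n)\big).
\end{equation}
Fix $0<\delta<a+\liminf_nd_n$ and a large integer $n_0$, and let $\tau$ be the first $n\ge n_0$
such that $d_n+a(1-D_n)<\delta$. For $n_0\le n<\tau$ we have $b_{n+1}\le b_n$. Since
$b_nD_n=\g_nW_n$, it follows from~(\ref{var}) and~(\ref{tele}) that
\[
\Var(W_{n+1}\mid\F_n)\le b_{n+1}D_n\frac{\g_{n+1}}{\theta_{n+1}}
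\le\frac{\g_n\g_{n+1}}{\theta_{n+1}}\,W_n\le\frac{b_n-b_{n+1}}{\delta}\,W_n .
\]
Lemma~\ref{second} thus applies to $N_n=W_{n\wedge\tau}$ and $R_n=b_{n\wedge\tau}/\delta$. On
$\{W_\infty=0,\ \tau=\infty\}$ it gives $W_n=o(b_n)$, that is, $D_n=o(\g_n)$.
By~(\ref{kick}), the rival is then rewarded finitely often, so $F$ occurs. Finally, on
$\{W_\infty=0\}$ we have $D_n\to0$, so that $\tau=\infty$ for some $n_0$.
\end{proof}

\begin{Pro}\label{fast}
Let $\Pi_n=\prod_{k=1}^n(1-\g_k\ind_{G_k})$.

\noindent$(a)$ On $F$, $D_n/\Pi_n$ is constant from some random time on.

\noindent$(b)$ $\P(F)>0$ if and only if $\P(\sum_n\Pi_n<\infty)>0$. The latter probability is
$1$ if $\sum_n\prod_{k\le n}(1-q\g_k)<\infty$.

\noindent$(c)$ If $\sum_n\g_n^2<\infty$, then
$\Pi_n\simeq\prod_{k\le n}(1-q\g_k)\simeq e^{-q\Gamma_n}$.
\end{Pro}

\begin{proof}
We always have $D_{n+1}\ge(1-\g_{n+1}\ind_{G_{n+1}})D_n$, with equality when the rival is not
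drawn. With~(\ref{BC}), this proves $(a)$. It also gives $D_n\ge D_0\Pi_n$, hence the ``only
if'' part of $(b)$. Conversely, on the event $\{V_{n+1}>D_0\Pi_n\text{ for all }n\ge0\}$, an
induction shows that the rival is never drawn and that $D_n=D_0\Pi_n$. Given $(G_k)_{k\ge1}$,
this event has probability $\prod_{n\ge0}(1-D_0\Pi_n)$, which is positive when
$\sum_n\Pi_n<\infty$. The end of $(b)$ follows from $\E\,\Pi_n=\prod_{k\le n}(1-q\g_k)$.
For $(c)$, take logarithms, use $\log(1-u)=-u+O(u^2)$, and note that the series
$\sum_k\g_k(\ind_{G_k}-q)$ converges, as a martingale bounded in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trap}]
At the trap $a=\pi>0$, so $\theta_n\ge1$ and $W_n\le X_n$. By Proposition~\ref{key},
\[
\{X_\infty=0\}\subset\{W_\infty=0\}\subset F\subset\{X_\infty=0\}.
\]
The rest is Proposition~\ref{fast}.
\end{proof}

\section{Convergence to the target}\label{sec:target}

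From now on we use the second row of the table. As in~\cite{LP}, we write $Y_n$ for $W_n$ and
set $\e_n=d_n-\pi$. Thus
\[
Y_n=\frac{1-X_n}{\theta_n},\qquad
1\ge\theta_n=\prod_{k=1}^n(1-\pi\g_kX_{k-1})\ge\mu_n=\prod_{k=1}^n(1-\pi\g_k).
\]
Note that $\mu_n\le e^{-\pi\Gamma_n}$, and that $\mu_n\simeq e^{-\pi\Gamma_n}$ when
$\sum_n\g_n^2<\infty$. The next theorem gathers Propositions~4 to~7 of~\cite{LP}, in order.

\begin{Thm}\label{target}
$(a)$ $(Y_n)$ is a positive martingale. On $\{X_\infty=1\}$, $(1-X_n)/\mu_n\to\xi Y_\infty$
for a random variable $\xi\in(0,\infty)$.

\noindent$(b)$ If $\sum_n\g_n^2e^{\pi\Gamma_n}<\infty$, then $(Y_n)$ is bounded in $L^2$,
$\P(X_\infty=1,\ Y_\infty>0)>0$, and
$Y_n=o\big(\sum_{k>n}\g_k^2e^{\pi\Gamma_k}\big)$ on $\{Y_\infty=0\}$.

\noindent$(c)$ If $\sum_n\g_n^2e^{\pi\Gamma_n}=\infty$ and $\sup_n\g_ne^{\pi\Gamma_n}<\infty$,
then $\{X_\infty=1\}=\{Y_\infty=0\}$.

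\noindent$(d)$ The event $F=\{\sum_n(1-X_n)<\infty\}$ has positive probability if and only if
$\P\big(\sum_n\prod_{k\le n}(1-\g_k\ind_{A_k})<\infty\big)>0$. When $\sum_n\g_n^2<\infty$, this
is equivalent to $\sum_ne^{-p_A\Gamma_n}<\infty$, and $1-X_n\simeq e^{-p_A\Gamma_n}$ on $F$.

\noindent$(e)$ If $\sum_n\g_n\e_n^+<\infty$, then $\{X_\infty=1\}=F$.

\noindent$(f)$ If $\liminf_n\e_n>0$, then $\sum_n\g_n^2e^{\pi\Gamma_n}<\infty$ and
$\{Y_\infty=0\}\subset F$.
\end{Thm}

Claims $(c)$ and $(e)$ have a common source: a positive martingale cannot make many large jumps.

\begin{Lem}\label{jumps}
Let $\beta_n=\g_n/\mu_n$. On $\{X_\infty=1\}$,
\[
\sum_n(1-X_n)\frac{\beta_{n+1}^2}{1+\beta_{n+1}}<\infty .
\]
\end{Lem}

\begin{proof}
Take $u=Y_n$ and $v=Y_{n+1}$ in the identity
\[
\frac{(v-u)^2}{(1+u)^2(1+v)}=\frac1{1+v}-\frac1{1+u}+\frac{v-u}{(1+u)^2}.
\]
The last term is centered, so the expectations telescope and their sum over $n$ is at most $1$.
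Keep only the contribution of a reward of $B$. It has conditional probability $p_B(1-X_n)$,
and by~(\ref{kick}) it makes $Y_{n+1}-Y_n$ equal to
\[
J_n=\frac{\g_{n+1}}{\theta_{n+1}}X_n\big(1+\pi(1-X_n)\big).
\]
Since $1+Y_n+J_n\le(1+Y_n)(1+J_n)$, we obtain
\[
p_B\,\E\sum_n\frac{1-X_n}{(1+Y_n)^3}\,\frac{J_n^2}{1+J_n}\le1 .
\]
Now $(Y_n)$ converges, and on $\{X_\infty=1\}$ Proposition~\ref{mart}$(b)$ shows that
$J_n=\kappa_n\beta_{n+1}$ with $\kappa_n\simeq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{target}]
Claims $(a)$ and $(d)$ are contained in Propositions~\ref{mart} and~\ref{fast}.

\smallskip\noindent$(b)$ Here $\sum_n\g_n^2<\infty$. By~(\ref{var}), there is a constant $K$
such that
\[
\Var(Y_{n+1}\mid\F_n)\le\frac{\g_{n+1}^2\theta_n}{\theta_{n+1}^2}\,Y_n
\le\frac{\g_{n+1}^2}{(1-\pi)\mu_{n+1}}\,Y_n\le K\g_{n+1}^2e^{\pi\Gamma_{n+1}}Y_n .
\]
Lemma~\ref{second}, with $R_n=K\sum_{k>n}\g_k^2e^{\pi\Gamma_k}$, gives the first and last
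assertions. With probability at least $(1-p_A)^n$, no arm is rewarded up to time $n$. On this
event $X_n=x$ and $Y_n\ge1-x$, so~(\ref{basic}) and~(\ref{PZ}) give
\[
\P(X_\infty=1,\ Y_\infty>0\mid\F_n)\ge X_n-\frac{R_n}{Y_n+R_n}\ge x-\frac{R_n}{1-x},
\]
which is positive for large $n$.

\smallskip\noindent$(c)$ Proposition~\ref{mart}$(b)$ gives one inclusion. On
$\{X_\infty=1,\ Y_\infty>0\}$ we have $1-X_n\simeq\mu_n\ge\mu_{n+1}$. If this event had
positive probability, Lemma~\ref{jumps} would yield
\[
\sum_n\frac{\g_n^2}{\mu_n+\g_n}=\sum_n\frac{\mu_n\beta_n^2}{1+\beta_n}<\infty .
\]
This is impossible, since $\mu_n+\g_n=O(e^{-\pi\Gamma_n})$ and
$\sum_n\g_n^2e^{\pi\Gamma_n}=\infty$.

\smallskip\noindent$(e)$ We have
$\g_n/\g_{n+1}=1+\pi\g_n+\g_n\e_n\le(1+\g_n\e_n^+)/(1-\pi\g_n)$, so that
\[
\beta_{n+1}\ge\frac{\g_{n+1}}{\mu_n}\ge\frac1{1+\g_n\e_n^+}\cdot\frac{\g_n}{\mu_{n-1}} .
\]
Iterating the second inequality gives $\liminf_n\beta_n>0$, and Lemma~\ref{jumps} applies.

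\smallskip\noindent$(f)$ The inclusion is Proposition~\ref{key} with $a=-\pi$. For large $n$ we
have $\e_n\ge\delta>0$, hence $\g_n\ge\g_{n+1}$, and as in~(\ref{tele}),
\[
\beta_n-\beta_{n+1}=\frac{\g_n\g_{n+1}}{\mu_{n+1}}\,\e_n\ge\delta\g_{n+1}^2e^{\pi\Gamma_{n+1}}.
\]
Summing over $n$ completes the proof.
\end{proof}

\begin{Rem}
The proof gives slightly more than~\cite{LP}. Claim $(b)$ has $o$ in place of $O$. Claim $(c)$
only needs $\sum_n\g_n^2/(\mu_n+\g_n)=\infty$, and claim $(e)$ only needs
$\liminf_n\g_n/\mu_n>0$.
\end{Rem}

\section{The rates for power steps}\label{sec:guide}

We end by recovering the classification in Section~4 of~\cite{LP}.

\begin{Cor}
Let $\g_n=\big(C/(C'+n)\big)^\alpha$ for large $n$, with $\alpha\in(0,1]$ and $C,C'>0$.
\begin{itemize}
\item If $\alpha<1$, both limits have positive probability, and $\sum_n|X_n-X_\infty|<\infty$.
\item If $\alpha=1$, then $\P(X_\infty=0)>0$ if and only if $C>1/p_B$, and
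$X_n\simeq n^{-Cp_B}$ on $\{X_\infty=0\}$.
\end{itemize}
When $\alpha=1$, the following holds on $\{X_\infty=1\}$, an event of probability at least $x$.
\begin{itemize}
\item If $C\ge1/\pi$, then $1-X_n\simeq n^{-Cp_A}$.
\item If $1/p_A<C<1/\pi$, then $1-X_n\simeq n^{-Cp_A}$ or $1-X_n\simeq n^{-C\pi}$, and each
case has positive probability.
\item If $C\le1/p_A$, then $1-X_n\simeq n^{-C\pi}$.
\end{itemize}
\end{Cor}

\begin{proof}
By~(\ref{basic}), $\P(X_\infty=1)\ge x$. If $\alpha<1$, then $d_n\to0$ and
$\sum_ne^{-p_B\Gamma_n}<\infty$, so Theorem~\ref{trap}$(a),(b)$ and Theorem~\ref{target}$(e)$
apply.

Let $\alpha=1$. Then $d_n=1/C$ for large $n$, $\sum_n\g_n^2<\infty$ and
$e^{\Gamma_n}\simeq n^C$. Theorem~\ref{trap}$(c)$ settles the trap. For the target we use
Theorem~\ref{target}. If $C\ge1/\pi$, then $\e_n^+=0$ for large $n$, and $(e)$ and $(d)$ give
the fast rate. If $C<1/\pi$, then $(f)$ shows that $\{X_\infty=1\}$ is the union of
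$\{X_\infty=1,\ Y_\infty>0\}$ and $F$. By $(a)$, $(b)$ and $(f)$, the first event carries the
rate $n^{-C\pi}$ and has positive probability. By $(d)$, the second carries the rate
$n^{-Cp_A}$ and has positive probability if and only if $Cp_A>1$.
\end{proof}

\begin{Rem}
When $p_A<2p_B$, the range $1/p_A<C<1/\pi$ contains values $C>1/p_B$. For those, the trap and
both rates at the target all have positive probability. The infallibility announced for this
range in the introduction of the arXiv version of~\cite{LP} should therefore be read with the
proviso $C\le1/p_B$, as in Section~4 of that paper.
\end{Rem}

\begin{thebibliography}{9}

\bibitem{Ker} G.~Kersting, A unifying approach to branching processes in a varying environment,
arXiv:1703.01960.

\bibitem{LP} D.~Lamberton, G.~Pag\`es, How fast is the bandit?, {\em Stoch. Anal. Appl.}
{\bf 26} (2008), 603--623; arXiv:math/0510351.

\bibitem{LPT} D.~Lamberton, G.~Pag\`es, P.~Tarr\`es, When can the two-armed bandit algorithm be
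trusted?, {\em Ann. Appl. Probab.} {\bf 14} (2004), 1424--1454.

\bibitem{Nor} M.~F.~Norman, On the linear model with two absorbing barriers,
{\em J. Math. Psychology} {\bf 5} (1968), 225--241.

\bibitem{SN} I.~J.~Shapiro, K.~S.~Narendra, Use of stochastic automata for parameter
self-optimization with multimodal performance criteria, {\em IEEE Trans. Syst. Sci. Cybern.}
{\bf 5} (1969), 352--360.

\bibitem{Sid} N.~Sidorova, Time-dependent P\'olya urn, arXiv:1807.04844.

\bibitem{TV} P.~Tarr\`es, P.~Vandekerkhove, On ergodic two-armed bandits,
{\em Ann. Appl. Probab.} {\bf 22} (2012), 457--476.

\bibitem{Wil} D.~Williams, {\em Probability with Martingales}, Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
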